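\documentclass{amsart}
\usepackage{geometry,amssymb,enumerate,hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\re}{Re}

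\title[Restriction to totally geodesic submanifolds]{Bounds of restriction of eigenfunctions to totally geodesic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast eigenfunctions on a symmetric space can grow in $L^2$ along an arbitrary totally geodesic submanifold. For joint eigenfunctions of the invariant differential operators, the exponent is given by a half-integer computed in the Lie algebra. The bound holds in both compact and noncompact type, is uniform in the spectral parameter, and is sharp up to a power of the logarithm in compact type.

In compact type we also find the sharp $L^2$ exponent for general Laplace--Beltrami eigenfunctions on every compact totally geodesic submanifold. Above an explicit codimension, we obtain their sharp $L^p$ exponents for all $p>0$, on that submanifold and on all of its submanifolds. For the restriction of sums of matrix coefficients of a compact Lie group $U$ to a closed subgroup $H$, the $L^2$ exponent is half of $\dim U/H-\operatorname{rank}U/H$, with no loss.
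\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the concentration of eigenfunctions along totally geodesic submanifolds of symmetric spaces. Let $X=G/K$ be a simply connected symmetric space of compact or noncompact type, of dimension $d$ and rank $r$, with the metric given by the Killing form. Put $M=X$ in compact type, and let $M=\Gamma\backslash X$ be a compact quotient in noncompact type. We regard functions on $M$ as functions on $X$. Eigenvalues are written as
\[
\Delta f=-N^2f,\qquad N\geq 2.
\]
A \emph{joint eigenfunction} is an eigenfunction of all invariant differential operators. When $X$ is a compact Lie group, these are the sums of matrix coefficients of one irreducible representation.

The benchmark is the $L^2$ case of the theorem of Burq--G\'erard--Tzvetkov \cite{BGT07} and Hu \cite{Hu09}.

\begin{thmA}
Let $S$ be a compact submanifold of codimension $c$ in a compact Riemannian manifold. An $L^2$-normalized eigenfunction has $L^2(S)$ norm $O(N^{1/4})$ if $c=1$, $O((N\log N)^{1/2})$ if $c=2$, and $O(N^{(c-1)/2})$ if $c\geq3$. The powers of $N$ are attained on spheres.
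\end{thmA}

In higher rank one expects better bounds. The problem of identifying these ``convexity'' or ``local'' bounds goes back to Sarnak \cite{Sar04,Sar08}, who found the bound $N^{(d-r)/2}$ for joint eigenfunctions at a point. Marshall \cite{Mar16} treated $L^p$ norms on $M$ and on maximal flats for regular spectral parameters, and proposed the extension to more general locally symmetric submanifolds. In noncompact type, his logarithmic loss on $M$ was recently removed by Harris--Hou--Huang \cite{HHH26}. On compact Lie groups, Zhang \cite{Zha24} dispensed with the regularity assumption for maximal flats and their submanifolds, and also treated general Laplace--Beltrami eigenfunctions there. He left open the case of subgroups and other totally geodesic submanifolds, even in $\mathrm{SU}(3)$. For the analogous problem on flat tori, see Huang--Zhang \cite{HZ21}.

We find the $L^2$ exponent for all totally geodesic submanifolds. Let $Y$ be a complete connected immersed totally geodesic submanifold of $X$, of dimension $k$ and codimension $c=d-k$. Fix a compact set $Y_0\subset Y$ with nonempty interior in $Y$. We may assume that $Y$ contains the base point. In the Cartan decomposition $\mathfrak g=\fk\oplus\fp$, its tangent space is a Lie triple system $\fq\subset\fp$. Let $V=\fp\ominus\fq$ be its normal space.

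For $\xi\in\fp$, let $\fp^\xi$ and $\fq^\xi$ be the centralizers of $\xi$ in $\fp$ and $\fq$. At $\xi$, the orbit $K\xi$ has tangent space $[\fk,\xi]$ and normal space $\fp^\xi$. Its second fundamental form $\II([A,\xi],v)$ is the $\fp^\xi$-component of $[A,v]$.

\begin{defn*}
Let $V_\xi=V\cap[\fk,\xi]$ and $R_\xi=\{v\in V_\xi:\ \II(v,V_\xi)\perp\fq^\xi\}$. Put
\[
n_1(\xi)=\dim V/V_\xi=\dim\fp^\xi-\dim\fq^\xi,\qquad n_2(\xi)=\dim V_\xi/R_\xi,
\]
and define
\[
\kappa(\xi)=n_1(\xi)+\tfrac12n_2(\xi),\qquad \kappa=\min_{\xi\in\fp\setminus\{0\}}\kappa(\xi).
\]
\end{defn*}

Informally, the affine space $\xi+V$ leaves the orbit $K\xi$ to first order in $n_1(\xi)$ directions, and to second order in $n_2(\xi)$ further directions.

\begin{thm}\label{joint}
There is $b\geq0$ such that every joint eigenfunction $\psi$ on $M$ satisfies
\[
\|\psi\|_{L^2(Y_0)}\leq CN^{\frac{d-k-\kappa}{2}}(\log N)^b\|\psi\|_{L^2(M)}.
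\]
In compact type, for every $Y$, the bound without the logarithm is saturated by a sequence of joint eigenfunctions.

More generally, let $\Omega$ be a nonempty relatively open cone in the closed Weyl chamber minus the origin, and let $\kappa_\Omega$ be the minimum of $\kappa(\xi)$ on $K\Omega$. The upper bound holds with $\kappa_\Omega$ in place of $\kappa$ when the direction of the real part of the spectral parameter stays in a compact subset of $\Omega$. In compact type this exponent is attained by a sequence of that kind.
\end{thm}

The dependence on $\Omega$ can be large. Take $X=\mathrm{SL}_n(\R)/\mathrm{SO}(n)$ with $n\geq3$, and let $Y$ be the orbit of $\mathrm{GL}_{n-1}(\R)$. The exponent is then $(n-1)/4$ for regular parameters and $(n-2)/2$ in general.

Our second result concerns arbitrary Laplace--Beltrami eigenfunctions.

\begin{thm}\label{laplace}
Suppose that $X$ is of compact type and $Y$ is compact. For every $\varepsilon>0$, every Laplace--Beltrami eigenfunction $f$ satisfies
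\[
\|f\|_{L^2(Y)}\leq C_\varepsilon N^{\frac{d-k-\min(\kappa,2)}{2}+\varepsilon}\|f\|_{L^2(X)}.
\]
For every such $Y$, the bound without $\varepsilon$ is saturated by a sequence of eigenfunctions. If $\kappa>5$, the upper bound holds with $\varepsilon=0$.
\end{thm}

For subgroups, $\kappa$ is a classical invariant. The \emph{rank} of a compact homogeneous space $U/H$ is the dimension of the span of the highest weights of the irreducible representations of $U$ that have a nonzero $H$-fixed vector.

\begin{thm}\label{subgroup}
Let $X=U$ be a compact simply connected Lie group, let $Y=H$ be a closed connected subgroup, and let $s$ be the rank of $U/H$. Then $\kappa=s$, and every sum $\psi$ of matrix coefficients of an irreducible representation satisfies the sharp bound
\[
\|\psi\|_{L^2(H)}\leq CN^{\frac{\dim U/H-s}{2}}\|\psi\|_{L^2(U)}.
\]
Moreover, Theorem \ref{laplace} holds with $\varepsilon=0$ if $s\leq1$ or $s\geq5$.
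\end{thm}

When $\kappa$ is large enough, the $L^2$ bounds determine all $L^p$ bounds on all submanifolds of $Y$.

\begin{thm}\label{allp}
Suppose that $X$ is of compact type and $Y$ is compact. Let $S$ be any compact smooth $l$-dimensional submanifold of $Y$, let $0<p\leq\infty$, and put $\bar p=\max(p,2)$.
\begin{enumerate}[\rm(i)]
\item If $\kappa=r$, joint eigenfunctions satisfy
$\|\psi\|_{L^p(S)}\leq CN^{\frac{d-r}{2}-\frac{l}{\bar p}}(\log N)^b\|\psi\|_{L^2(X)}$.
\item If $\kappa\geq2$, Laplace--Beltrami eigenfunctions satisfy
$\|f\|_{L^p(S)}\leq C_\varepsilon N^{\frac{d-2}{2}-\frac{l}{\bar p}+\varepsilon}\|f\|_{L^2(X)}$.
\end{enumerate}
The exponents are sharp for every $S$ and $p$. The factors $(\log N)^b$ and $N^\varepsilon$ can be dropped whenever they can be dropped from the $L^2(Y)$ bounds.
\end{thm}

Taking $Y$ to be a maximal torus recovers Theorems 1.2 and 1.3 of \cite{Zha24}, and settles the range $p<2$ asked for there.

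The hypothesis of (ii) is mild. Order the simple restricted roots as $\alpha_1,\ldots,\alpha_r$. Let $q_i$ count, with multiplicity, the positive roots that involve $\alpha_i$ but none of $\alpha_1,\ldots,\alpha_{i-1}$. These are the analogues of the peeling numbers of \cite{Zha24}. Let $q$ be the least value of $\max_iq_i$ over all orderings.

\begin{prop}\label{size}
Let $\varrho$ be the dimension of the image of $V$ in $\fp/K$. Then
\[
\varrho/2\leq\kappa\leq\varrho,\qquad \kappa\geq c/(q+1).
\]
Moreover, $\kappa\geq1$ if $c\geq2$, and $\kappa\geq2$ if $c\geq q+3$.
\end{prop}

For example, $\mathrm{SU}(r+1)$ has dimension $r^2+2r$ and $q=2r$. So Theorem \ref{allp}(ii) covers every compact totally geodesic submanifold of codimension at least $2r+3$. By Theorem \ref{subgroup}, its conclusion fails for $\mathrm{S}(\mathrm U(r)\times\mathrm U(1))$, which has codimension $2r$. Table \ref{su3} gives the exponents for the totally geodesic submanifolds of $\mathrm{SU}(3)$ listed in \cite{Zha24}.

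\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|}
\hline
Submanifold & $k$ & $\kappa$ & Sharp exponent of $N$\\ \hline
Maximal torus & 2 & 2 & $3-2/\bar p$, all $p$\\ \hline
$\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ & 3 & 2 & $3-3/\bar p$, all $p$\\ \hline
Conjugacy class of $\operatorname{diag}(1,-1,-1)$ & 4 & 2 & $3-4/\bar p$, all $p$\\ \hline
$\mathrm{S}(\mathrm U(2)\times\mathrm U(1))$ & 4 & 1 & $3/2$, for $p=2$\\ \hline
Symmetric matrices, $\mathrm{SU}(3)/\mathrm{SO}(3)$ & 5 & 1 & $1$, for $p=2$\\ \hline
\end{tabular}
\medskip
\caption{Exponents on $\mathrm{SU}(3)$, for both joint and general eigenfunctions}\label{su3}
\end{table}

\begin{rem}[What is not proved]
We do not determine the best $b$. We do not determine the exponents for $2<p<\infty$ when the hypotheses of Theorem \ref{allp} fail. In noncompact type we prove only upper bounds; they are local bounds in the sense that they are sharp on the compact dual.
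\end{rem}

\subsection*{Overview of proof and organization of paper}
In Section \ref{prelim} we show that the square of a restriction norm is comparable to a Euclidean volume. Roughly, it is the largest volume that a translate of $V$ cuts out of the unit neighborhood of the relevant $K$-orbits in $\fp$. For groups, this is in the spirit of Heckman's theorem \cite{Hec82}, whose relevance was suggested in \cite{Zha24}. No pointwise bounds for spherical functions are needed.

A Knapp example at $\xi$ gives the volume $N^{c-\kappa(\xi)}$. The main task is to show that neither higher order contact nor degeneration of the orbits gives more. In Section \ref{straight} we use the normal form for moment maps to construct local dilations of $\fp$ that permute the translates of $V$ and act linearly on the Weyl chamber. The centralizers shrink away from the fixed set of the dilations, which permits an induction. This induction, Proposition \ref{key}, also shows that the volume is spread along rational directions in the chamber. That is what allows us to count lattice points for Theorem \ref{laplace}.

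Theorem \ref{joint} is proved in Sections \ref{main} and \ref{sharp}, and Theorem \ref{laplace} in Section \ref{secLaplace}. Section \ref{secgroup} contains an independent algebraic proof of the bounds for subgroups, and the proof of Theorem \ref{allp}. Section \ref{secpeel} treats Proposition \ref{size} and the examples.

\subsection*{Notation}
The constants implicit in $\lesssim$ and $\asymp$ never depend on the eigenfunction or on the frequency. The adjoint action is written $g\xi$, the projection $\fp\to\fq$ is $\pi$, and the orthogonal projection of $\xi$ to a subspace $\fs$ is $\xi_\fs$. The \emph{center} of a subspace of $\fp$ consists of its elements that commute with the whole subspace. A \emph{slice} is a translate of $V$.

\section{The Weyl chamber and the spherical functions}\label{prelim}

\subsection{Structure of symmetric spaces}
We refer to \cite{Hel00} for background. Let $\fa\subset\fp$ be maximal abelian, identified with its dual. Let $\fa^+$ be the closed Weyl chamber, $W$ the Weyl group, and $\rho$ the half-sum of the positive roots $\alpha$, counted with their multiplicities $m_\alpha$. Each orbit $K\xi$ meets $\fa^+$ in one point $\spec\xi$, and the map $\spec$ is $1$-Lipschitz. We call a vector of $\fa$ \emph{rational} if it is a rational combination of roots. Rational vectors have rational inner products. Put
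\[
D(\mu)=\prod_{\alpha>0}(1+|\alpha(\mu)|)^{m_\alpha}.
\]

In compact type, $L^2(X)$ is the sum of the joint eigenspaces $\cE_\mu$, where $\mu-\rho$ is the highest weight and $N^2=|\mu|^2-|\rho|^2$. The spectral parameters $\mu$ lie in a lattice of rational vectors, and every point of $\fa^+$ is within a bounded distance of one of them. Weyl's formula gives $\dim\cE_\mu\asymp D(\mu)$. With the volume normalized to $1$, the projection onto $\cE_\mu$ has kernel $(\dim\cE_\mu)\varphi_\mu$, where $\varphi_\mu$ is the spherical function.

In noncompact type, the spectral parameters of $L^2(X)$ fill $\fa^+$, and the Plancherel density is $O(D(\mu))$. A joint eigenfunction on $M$ has a parameter $\lambda\in\fa_{\mathbb C}$ with $\re\lambda\in\fa^+$, $|\operatorname{Im}\lambda|\leq|\rho|$ and $|\re\lambda|=N+O(1)$.

\begin{lem}[Duistermaat \cite{Dui84}]\label{dui}
There is a smooth function $B$ near $0\in\fp$, with $B(0)=1$, such that for all $\mu$ and all $Z$ in a fixed ball about $0$,
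\[
\varphi_\mu(\exp Z)=\int_Ke^{i\langle g\mu,Z\rangle}B(g^{-1}Z)\,dg.
\]
\end{lem}

Duistermaat proves this in noncompact type, for all complex $\mu$ and with $B$ real analytic. A spherical function of compact type extends holomorphically to the complexified group, and restricts on the noncompact dual to the spherical function with parameter $-i\mu$. So the compact case follows by analytic continuation in $Z$, on a ball that depends only on $B$. Duistermaat's theorem is also used for eigenfunction bounds in \cite{BP16,HHH26}.

\subsection{Restriction norms as volumes}
Let $\sigma_\mu$ be the image of the Haar probability measure of $K$ under $g\mapsto\pi(g\mu)$. For a measure $\sigma$ on $\fq$, let $[\sigma]$ be the supremum of the measures of the unit balls. For $\Lambda\subset\fa^+$, put
\[
\cV(\Lambda)=\sup_{\nu\in\fq}\operatorname{vol}\{\xi\in\fp:\ \operatorname{dist}(\spec\xi,\Lambda)\leq1,\ |\pi\xi-\nu|\leq1\}.
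\]
The image of Lebesgue measure under $\spec$ is a multiple of $\prod\alpha(\mu)^{m_\alpha}d\mu$, which gives mass $\asymp D(\mu)$ to the unit ball about $\mu\in\fa^+$. Hence
\begin{equation}\label{polar}
\cV(\Lambda)\asymp\Big[\sum_{\mu\in\Lambda}D(\mu)\sigma_\mu\Big]
\end{equation}
if $\Lambda$ is a single point or a finite subset of a fixed lattice. In particular, $\cV(\mu):=\cV(\{\mu\})$ changes by a bounded factor when $\mu$ moves by a bounded amount.

\begin{prop}\label{norm}
Let $m$ be a finite positive measure on the spectral parameters of $L^2(X)$. Put $\cK=\int\varphi_\mu\,dm(\mu)$, viewed as an invariant kernel on $X$, and $\sigma=\int\sigma_\mu\,dm(\mu)$. Then the norm $R$ of $\cK$ on $L^2(Y_0)$ satisfies $R\asymp[\sigma]$, uniformly in $m$.
\end{prop}

\begin{proof}
Pull $\cK$ back to the universal cover $\widetilde Y$, which is the product of a Euclidean space and a symmetric space of the same type as $X$. The kernel is invariant and positive semidefinite. By positivity, its norm on a union of sets is at most the sum of its norms on those sets. So its norm on any ball of a fixed radius in $\widetilde Y$ is $\asymp R$.

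Let $\beta$ be a smooth radial function of small support, viewed as a kernel on $\widetilde Y$, and let $R_\beta$ be the norm of $\beta\cK$ on $L^2(\widetilde Y)$. If $\beta=1$ near $0$, then $R\lesssim R_\beta$. For any $\beta$ we have $R_\beta\lesssim_\beta R$. To see this, cover $\widetilde Y$ by congruent small balls with bounded overlap, and expand $\beta$ in an absolutely convergent Fourier series on each product of two neighboring balls.

By the Plancherel theorem, $R_\beta$ is the supremum of $|I(\nu)|$ over the spectral parameters $\nu\in\fq$ of $L^2(\widetilde Y)$, where
\[
I(\nu)=\int_\fq\beta(Z)\cK(\exp Z)\overline{\varphi^{\widetilde Y}_\nu(\exp Z)}J(Z)\,dZ
\]
and $J$ is the Jacobian of the exponential map. Apply Lemma \ref{dui} on both $X$ and $\widetilde Y$; on the Euclidean factor it is trivial. The average over the isotropy group of $\widetilde Y$ can be dropped, because $\beta\cK J$ is invariant under that group. We obtain
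\begin{equation}\label{Inu}
I(\nu)=\iint\Big(\int_\fq\beta(Z)A(g,Z)e^{i\langle\pi(g\mu)-\nu,Z\rangle}dZ\Big)dg\,dm(\mu),
\end{equation}
where $A$ is smooth, independent of $\mu$ and $\nu$, and $A(g,0)=1$. The inner integral is $O((1+|\pi(g\mu)-\nu|)^{-k-1})$. This gives $R\lesssim[\sigma]$.

For the converse, take $\beta=\beta_0(\cdot/\delta)$, where $\widehat\beta_0\geq0$ everywhere and $\widehat\beta_0\geq1$ on the ball of radius $2$. With $y=\pi(g\mu)-\nu$, the inner integral in \eqref{Inu} equals
\[
\delta^k\big(\widehat\beta_0(\delta y)+O(\delta(1+\delta|y|)^{-k-1})\big).
\]
Let $P\geq[\sigma]$ be the supremum of the $\sigma$-measures of balls of radius $1/\delta$, and choose such a ball of measure at least $P/2$. Since $\sigma$ is invariant under the isotropy group of $\widetilde Y$, we can take its center within a bounded distance of a spectral parameter $\nu$. For small $\delta$ this gives $|I(\nu)|\geq\delta^k(\frac12-C\delta)P$. Fixing $\delta$ small enough finishes the proof.
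\end{proof}

In compact type, Proposition \ref{norm}, \eqref{polar} and the $TT^*$ identity give, for every finite set $\Lambda$ of spectral parameters,
\begin{equation}\label{exact}
\sup\Big\{\|f\|^2_{L^2(Y_0)}:\ f\in\bigoplus_{\mu\in\Lambda}\cE_\mu,\ \|f\|_{L^2(X)}=1\Big\}\asymp\cV(\Lambda).
\end{equation}

In noncompact type we use the usual approximate projector, as in \cite{Mar16}. Let $\psi$ have parameter $\lambda$. Choose a Paley--Wiener function $\phi$ with $\phi\geq0$ on $\fa$ and $\phi(0)=1$, and put
\[
\phi_\lambda(\mu)=\sum_{w\in W}\phi(\delta(w\mu-\re\lambda)).
\]
Then $\phi_\lambda(\lambda)=\phi_\lambda(\re\lambda)+O(\delta)$, so $|\phi_\lambda(\lambda)|\geq\frac12$ for a small fixed $\delta$. By the spherical Paley--Wiener theorem, the invariant operator $T$ with multiplier $\phi_\lambda$ has a kernel supported within a fixed distance of the diagonal. Hence $\phi_\lambda(\lambda)\psi=T(1_{X_0}\psi)$ on $Y_0$, for a fixed compact set $X_0\subset X$. Applying Proposition \ref{norm} to $TT^*$, we get for every $A>0$
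\begin{equation}\label{noncompact}
\|\psi\|^2_{L^2(Y_0)}\lesssim_A\|\psi\|^2_{L^2(M)}\int_{\fa^+}(1+|\mu-\re\lambda|)^{-A}\cV(\mu)\,d\mu.
\end{equation}

\section{Straightening the orbits}\label{straight}

Passing to the compact dual changes neither the $K$-orbits in $\fp$ nor the centralizers. So in this section we assume that $\fu=\fk\oplus\fp$ is the Lie algebra of a compact simply connected group $U$, with involution $\theta$ and $K=U^\theta$.

Let $H$ be the closure of the analytic subgroup with Lie algebra $[\fq,\fq]+\fq$. That algebra is an ideal of $\fh=\operatorname{Lie}H$ containing $[\fh,\fh]$. Therefore $\fh\cap\fp$ is an orthogonal sum $\fq\oplus\fc$ with $\fc$ central in $\fh$. If $X$ and $Y$ are compact, then $Y$ is an orbit of $H$, and $\fc=0$.

Fix $\xi_0\in\fp$, and put $\nu_0=\pi\xi_0$ and $\fs=\fq^{\xi_0}$. The projection onto $[\fq,\fq]+\fq$ is $H$-equivariant, so $\fs\subset\fq^{\nu_0}$.

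\begin{lem}[Normal form]\label{NF}
There are smooth coordinates $(x,\eta,u,v,w)$ on $\fp$, centered at $\xi_0$, with $x\in[\fq,\nu_0]$, $\eta\in\fq^{\nu_0}$, $v\in\fp^{\xi_0}\ominus\fs$ and $w\in\R^{n_2(\xi_0)}$, such that
\begin{gather}
\pi\xi=e^x(\nu_0+\eta),\label{NF1}\\
\xi\in K(\xi_0+\zeta),\qquad\text{where }\ \zeta=v+(l(u)\eta)_\fs+Q(w).\label{NF2}
\end{gather}
Here \eqref{NF1} defines coordinates $(x,\eta)$ on $\fq$ near $\nu_0$. The $l(u)$ form a smooth family of orthogonal maps of $\fq^{\nu_0}$ that fix its center pointwise, and $l(0)=1$. The map $Q$ is a quadratic form with values in $\fs$, and $dQ_w\neq0$ for $w\neq0$.
\end{lem}

\begin{proof}
We recall the normal form of Marle \cite{Mar85} and Guillemin--Sternberg \cite{GS84}. Let a compact group $L$ act on a symplectic manifold with equivariant moment map $\Phi$, taking values in $\fl\cong\fl^*$. Let $z_0$ be a point with stabilizer $L_0$ and symplectic slice $\mathcal W$. Let $\Phi_{\mathcal W}:\mathcal W\to\fl_0$ be the quadratic moment map, and let $\fn$ be the orthogonal complement of $\fl_0$ in the centralizer of $\Phi(z_0)$. Then a neighborhood of $Lz_0$ is equivariantly symplectomorphic to a neighborhood of the zero section of $L\times_{L_0}(\fn\times\mathcal W)$, with
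\begin{equation}\label{MGS}
\Phi[g,n,w]=g\big(\Phi(z_0)+n+\Phi_{\mathcal W}(w)\big).
\end{equation}

Suppose also that $\theta$ is an isometric involution of $L$, and that $\tau$ is an antisymplectic involution with $\tau z_0=z_0$, $\tau(gz)=\theta(g)\tau z$ and $\Phi\circ\tau=-\theta\Phi$. Then the identification can be chosen so that
\begin{equation}\label{tau}
\tau[g,n,w]=[\theta g,-\theta n,\tau_{\mathcal W}w],
\end{equation}
where $\tau_{\mathcal W}$ is the induced linear involution; compare \cite[Section 7]{OS00}. Indeed, \eqref{tau} is an antisymplectic involution of the model. So the compact group $L\rtimes\{1,\tau\}$ acts on both spaces, and multiplies both symplectic forms by the same sign. The usual proof matches the tangent spaces using invariant complements, extends by a tubular neighborhood, and applies Moser's argument. By averaging, all these choices can be made equivariant for the larger group. The Moser vector field is then invariant, as both sides of its defining equation change by the same sign.

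Assume first that $\fc=0$. Take $L=U\times H$, acting on $T^*U=U\times\fu$, with
\[
(g,h)(y,\xi)=(gyh^{-1},h\xi),\qquad\Phi(y,\xi)=(y\xi,-\xi_\fh),\qquad\tau(y,\xi)=(\theta y,-\theta\xi).
\]
The fixed set of $\tau$ is $K\times\fp$. At $z_0=(1,\xi_0)$ we have $\Phi(z_0)=(\xi_0,-\nu_0)$, and $\fl_0$ is the diagonal copy of $\fh^{\xi_0}$. Write
\[
\Phi_{\mathcal W}(w)=\tfrac12(Q(w),Q(w)),\qquad n+\Phi_{\mathcal W}(w)=(\zeta,-\eta').
\]
As $(n,w)$ runs over the pairs fixed by the involution, $(\zeta,\eta',w)$ runs over the triples with $\zeta\in\fp^{\xi_0}$, $\eta'\in\fq^{\nu_0}$, $w\in\mathcal W^\tau$ and $\zeta_\fs-\eta'_\fs=Q(w)$. These are parametrized by $\eta'$, $w$ and $v=\zeta-\zeta_\fs$.

Near the base point, the fixed set in $L/L_0$ is parametrized by $(g,e^xe^u)$. Here $g\in K$, $x\in(\fh\cap\fk)\ominus(\fh\cap\fk)^{\nu_0}=[\fq,\nu_0]$, and $u\in(\fh\cap\fk)^{\nu_0}\ominus(\fh\cap\fk)^{\xi_0}$. Dividing $K\times\fp$ by the free action of $K\times\{1\}$ removes $g$, and leaves coordinates $(x,\eta',u,v,w)$ on $\fp$. By \eqref{MGS}, $\xi\in K(\xi_0+\zeta)$ and $\pi\xi=e^x(\nu_0+e^u\eta')$. Put $\eta=e^u\eta'$ and $l(u)=e^{-u}$.

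The map $x\mapsto[x,\nu_0]$ is an isomorphism onto $\fq\ominus\fq^{\nu_0}$, so $(x,\eta)$ are coordinates on $\fq$. If $Z$ is central in $\fq^{\nu_0}$, then $[u,Z]\in\fq^{\nu_0}$, and $\langle[u,Z],Z'\rangle=\langle u,[Z,Z']\rangle=0$ for all $Z'\in\fq^{\nu_0}$. Hence $l(u)Z=Z$.

If $\fc\neq0$, apply the above to $\bar\fq=\fq\oplus\fc$, and mark the resulting objects with bars. Write $\bar\eta=\eta+\eta_\fc$ with $\eta\in\fq^{\nu_0}$ and $\eta_\fc\in\fc$. Then \eqref{NF1} holds, and so does \eqref{NF2} with $Q=\bar Q_\fs$ and $v=\zeta-\zeta_\fs$. The projection of $\fc$ to $\bar\fs$ is $\bar\fs\ominus\fs$, because $\bar\fs\cap\fc^\perp=\fs$. So at the origin, the derivative of $v$ with respect to $(\bar v,\eta_\fc)$ maps onto $\fp^{\xi_0}\ominus\fs$. We may therefore replace $(\bar v,\eta_\fc)$ by $v$ and some further coordinates, which we add to $u$.

In either case, we also move the radical of $Q$ from $w$ to $u$. It remains to compute the dimension of $w$. Since $\zeta$ is a submersion to $\fp^{\xi_0}$, the orbit $K\xi_0$ is locally $\{\zeta=0\}$, and $V_{\xi_0}$ is spanned by the $u$ and $w$ directions. Along a curve $\xi(t)$ in this orbit with initial velocity $(\dot u,\dot w)$, we have $x,\eta=O(t^2)$. Hence
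\[
(\xi(t)-\xi_0)_\fs=\eta_\fs+O(t^3)=-t^2Q(\dot w)+O(t^3).
\]
So the $\fs$-component of $\II$ on $V_{\xi_0}$ is $-2Q$, and $w$ has dimension $n_2(\xi_0)$.
\end{proof}

We next separate the coordinates that will be dilated from those that will not. Put
\[
\ell(\xi)=\dim\fp^\xi+\dim\fq^{\pi\xi}+\dim\fq^\xi.
\]
After conjugating the pair $(\fq,\xi_0)$ by an element of $K$, we may assume that $\xi_0\in\fa^+$ and that $\fa\cap\fs$ is maximal abelian in $\fs$. Let $\fz\subset\fa$ be the center of $\fp^{\xi_0}$, and put $E=\fz\cap\fs^\perp$.

\begin{lem}[Dilations]\label{dil}
There is a linear change of $(\eta,v)$ into $(\eta_0,\eta_1,e,v_1)$, with $\eta=\eta_0+\eta_1$ and $e\in E$, such that the following hold near $\xi_0$.
\begin{enumerate}[\rm(a)]
\item We have $\spec\xi=\xi_0+z(\eta_0)+e+\Theta(u,\eta_1,v_1,w)$, where $z$ is linear and
\[
\Theta(u,t\eta_1,tv_1,t^{1/2}w)=t\,\Theta(u,\eta_1,v_1,w)\qquad(t>0).
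\]
\item If $(\eta_1,v_1,w)\neq0$, then $\ell(\xi)<\ell(\xi_0)$.
\item If $\fc=0$, then $E$ is spanned by rational vectors.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_0$ be the space of central elements $\eta_0$ of $\fq^{\nu_0}$ such that $(\eta_0)_\fs$ is the $\fs$-component of some $z(\eta_0)\in\fz$. Choose $z$ linear. Write
\[
\eta=\eta_0+\eta_1,\qquad v+(\eta_0)_\fs-z(\eta_0)=e+v_1,
\]
with $\eta_0\in Z_0$, $\eta_1\perp Z_0$, $e\in E$ and $v_1\perp E+\fs$. Since $l(u)\eta_0=\eta_0$, we have
\[
\zeta=z(\eta_0)+e+\zeta_1,\qquad\zeta_1=v_1+(l(u)\eta_1)_\fs+Q(w).
\]
The connected centralizer of $\xi_0$ in $K$ fixes $\fz$. It conjugates $\zeta_1$ to a unique $\Theta\in\fa$ that is dominant for the roots vanishing at $\xi_0$. For small coordinates, $\xi_0+z(\eta_0)+e+\Theta$ lies in $\fa^+$. This proves (a).

For (b) we compare the three terms of $\ell$. For small $\zeta\in\fp^{\xi_0}$ we have $\fp^{\xi_0+\zeta}=\fp^{\xi_0}\cap\fp^\zeta$. So $\dim\fp^\xi\leq\dim\fp^{\xi_0}$, with equality only if $\zeta\in\fz$. Likewise $\dim\fq^{\pi\xi}\leq\dim\fq^{\nu_0}$, with equality only if $\eta$ is central in $\fq^{\nu_0}$.

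Next, $\dim\fq^\xi$ is the corank of $\pi|_{K\xi}$ at $\xi$, and $K\xi$ contains the level set of $\zeta$ through $\xi$. That level set has the tangent vectors $(\dot x,\dot\eta,0,0,\dot w)$ with $(l(u)\dot\eta)_\fs=-dQ_w(\dot w)$. Therefore
\[
\dim\fq^\xi\leq\dim\fs-\operatorname{rank}dQ_w.
\]
So if $\ell(\xi)\geq\ell(\xi_0)$, then $\zeta\in\fz$, $\eta$ is central, and $w=0$. In that case $\eta_\fs=\zeta_\fs$, so $\eta\in Z_0$ and $\eta_1=0$. Then $v_1\in\fz\cap\fs^\perp=E$, so $v_1=0$.

For (c), put $\fs_0=\fa\cap\fs$. Every element of $\fs$ is conjugate into $\fs_0$ by the group generated by $\exp[\fs,\fs]$, which fixes $\fz$. Hence $E=\fz\cap\fs_0^\perp$. The space $\fz$ is an intersection of root hyperplanes, so it is rational. The closure of $\exp\fs_0$ is a torus in $H$ that centralizes $\xi_0$ and is inverted by $\theta$. Since $\fc=0$, its Lie algebra lies in $\fs$, and so equals $\fs_0$ by maximality. Thus $\exp\fs_0$ is closed, $\fs_0$ is rational, and $E$ is rational.
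\end{proof}

One consequence is that
\begin{equation}\label{kr}
\kappa_\Omega\leq r.
\end{equation}
Indeed, let $\xi_0$ minimize $\ell$ among the regular points of $K\Omega$. By (b) there is no $w$ coordinate at $\xi_0$, so $\kappa(\xi_0)=n_1(\xi_0)\leq r$.

\section{Proof of Theorem \ref{joint}}\label{main}

We shall bound integrals over slices by averages over parallelepipeds in $\fa$. Fix $0<a\leq r$, put $n=\lceil a\rceil$, and let
\[
\omega(t_1,\ldots,t_n)=t_1\cdots t_n\,(\min_it_i)^{a-n}.
\]
This function is nondecreasing in each variable. Let $F\geq0$ be a bounded Borel function on $\fa$. For $0<h\leq1$, put $F_h(y)=\sup_{|y'-y|<h}F(y')$. For a finite spanning set $\cD\subset\fa$, define
\[
\|F\|_{\cD,h}=\sup\ \omega(t_1,\ldots,t_n)\int_{[-1,1]^n}F_h\Big(y+\sum_{i=1}^ns_it_i\gamma_i\Big)ds.
\]
The supremum is over $y\in\fa$, $t_i\in[h,1]$, and linearly independent $\gamma_1,\ldots,\gamma_n\in\cD$. Taking all $t_i=1$ shows that
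\begin{equation}\label{coarse}
\sup F\lesssim_\cD\|F\|_{\cD,h}\qquad\text{if }h\geq\tfrac12.
\end{equation}

\begin{prop}\label{key}
Let $\cO\subset\fp$ be an open set on which $\kappa(\xi)\geq a$, and let $\mathcal C\subset\cO$ be compact. There are a finite spanning set $\cD$ and $b\geq0$ such that
\begin{equation}\label{keybound}
\int_{\Sigma\cap\mathcal C}F(\spec\xi)\,d\xi\lesssim\big(\log(2/h)\big)^b\,\|F\|_{\cD,h},
\end{equation}
uniformly in the slice $\Sigma$, in $F$, and in $h$. If $\kappa(\xi)>a$ on $\cO$, we can take $b=0$. If $X$ and $Y$ are compact, we can take $\cD$ to consist of rational vectors.
\end{prop}

\begin{proof}
\textbf{Step 1} (the induction). Call a set \emph{good} if it satisfies all the conclusions. Subsets and finite unions of good sets are good. So it suffices to show that every $\xi_0\in\cO$ has a good neighborhood. By induction on $\ell(\xi_0)$, we may assume this for all points of $\cO$ with smaller $\ell$.

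Use the coordinates of Lemma \ref{dil}. Let $j=\dim E$, and choose a basis $e_1,\ldots,e_j$ of $E$ consisting of short vectors. If $X$ and $Y$ are compact, choose them rational. For small $\delta$, let $\mathcal C_0\subset\cO$ be the neighborhood
\[
|x|,|\eta_0|,|u|\leq\delta,\qquad e\in\sum_i[-1,1]e_i,\qquad\max(|\eta_1|,|v_1|,|w|^2)\leq\delta.
\]
Let $\mathcal C_1\subset\mathcal C_0$ be the possibly empty part where the last maximum is at least $\delta/2$. It is compact, and $\ell<\ell(\xi_0)$ on it by Lemma \ref{dil}(b). Hence $\mathcal C_1$ is good, say with data $\cD_1$ and $b_1$. Put $\cD=\cD_1\cup\{2e_1,\ldots,2e_j\}$.

\textbf{Step 2} (dilating the slice). In $\mathcal C_0$, a slice $\Sigma$ is obtained by fixing $(x,\eta_0,\eta_1)$. Its measure is uniformly comparable to $du\,de\,dv_1\,dw$. For $0<t\leq1$, let $T_t$ replace $(\eta_1,v_1,w)$ by $(t\eta_1,tv_1,t^{1/2}w)$ and fix the other coordinates. It maps slices to slices, and multiplies the coordinate measure on them by
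\[
t^{n_1(\xi_0)-j+n_2(\xi_0)/2}=t^{\kappa(\xi_0)-j}.
\]
The point $y_0=\xi_0+z(\eta_0)$ depends only on $\Sigma$. Define
\[
F^t(y)=\int_{[-1,1]^j}F\Big(y_0+2\sum_{i=1}^js'_ie_i+t(y-y_0)\Big)ds'.
\]
Let $\xi\in\mathcal C_0$ have this value of $\eta_0$, so that $\spec\xi=y_0+e+\Theta$. The cube $te+\sum[-2,2]e_i$ contains $\sum[-1,1]e_i$. Therefore
\[
\int_{\sum[-1,1]e_i}F(y_0+e'+t\Theta)\,de'\lesssim F^t(\spec\xi).
\]
Integrating in the remaining variables and using Lemma \ref{dil}(a), we obtain for $i=0,1$
\begin{equation}\label{rescale}
\int_{\Sigma\cap T_t\mathcal C_i}F(\spec\xi)\,d\xi\lesssim t^{\kappa(\xi_0)-j}\int_{\Sigma_t\cap\mathcal C_i}F^t(\spec\xi)\,d\xi.
\end{equation}
Here $\Sigma_t$ is the slice with coordinates $(x,\eta_0,\eta_1/t)$. If $|\eta_1|>t\delta$, the left side is zero.

\textbf{Step 3} (the case $j\geq a$). Here $j\geq n$. Using $\gamma_i=2e_i$ and $t_i=1$ for $i\leq n$, we get $\sup F^1\lesssim\|F\|_{\cD,h}$. So \eqref{rescale} with $t=1$ shows that $\mathcal C_0$ is good, with $b=0$. From now on assume $j<a$, so that $j<n$.

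\textbf{Step 4} (dilating the parallelepipeds). We claim that
\begin{equation}\label{normscale}
\|F^t\|_{\cD_1,h/t}\lesssim t^{j-a}\|F\|_{\cD,h}\qquad(h\leq t\leq1).
\end{equation}
Take $y\in\fa$, independent $\gamma_1,\ldots,\gamma_n\in\cD_1$, and $t_i\in[h/t,1]$. The corresponding integral of $(F^t)_{h/t}$ is at most
\[
\int_{[-1,1]^n}\int_{[-1,1]^j}F_h\Big(y_0+t(y-y_0)+2\sum_{i=1}^js'_ie_i+\sum_{i=1}^ns_i\,tt_i\,\gamma_i\Big)ds'\,ds.
\]
After renumbering the $\gamma_i$, the vectors $e_1,\ldots,e_j,\gamma_{j+1},\ldots,\gamma_n$ are independent. For fixed $s_1,\ldots,s_j$, the remaining integral is at most $\|F\|_{\cD,h}$ divided by
\[
\omega(1,\ldots,1,tt_{j+1},\ldots,tt_n)=t^{a-j}\omega(1,\ldots,1,t_{j+1},\ldots,t_n)\geq t^{a-j}\omega(t_1,\ldots,t_n).
\]
This proves \eqref{normscale}.

\textbf{Step 5} (summing over the scales). Let $t_*$ be the power of $2$ in $[h,2h)$. With $t$ running over powers of $2$,
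\[
\mathcal C_0=T_{t_*}\mathcal C_0\cup\bigcup_{t_*<t\leq1}T_t\mathcal C_1.
\]
Apply \eqref{rescale} to each piece. For $T_t\mathcal C_1$, use the goodness of $\mathcal C_1$ with the function $F^t$ and the scale $h/t$. For $T_{t_*}\mathcal C_0$, use \eqref{coarse} with $F^{t_*}$ and $h/t_*$. By \eqref{normscale},
\[
\int_{\Sigma\cap\mathcal C_0}F(\spec\xi)\,d\xi\lesssim\big(\log(2/h)\big)^{b_1}\|F\|_{\cD,h}\sum_{t_*\leq t\leq1}t^{\kappa(\xi_0)-a}.
\]
The sum is $O(\log(2/h))$, and it is $O(1)$ if $\kappa(\xi_0)>a$. Thus $\mathcal C_0$ is good.
\end{proof}

We can now prove the upper bound of Theorem \ref{joint}. Let $R$ be large. Let $\Lambda\subset\fa^+$ be a finite set of vectors of length $R$, whose directions lie in a fixed compact subset of $\Omega$. Let $0<a\leq\kappa_\Omega$, which is admissible by \eqref{kr}. Take $h=1/R$, and let $F$ be the indicator function of the closed $h$-neighborhood of $h\Lambda$. Then $F\circ\spec$ is supported in a fixed compact subset of $\cO=K\Omega$. Let $\cD$ and $b$ be given by Proposition \ref{key}.

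Let $P_n(\Lambda)$ be the largest number of points of $\Lambda$ within distance $2$ of a translate of an $n$-dimensional subspace spanned by elements of $\cD$. Each integral in the definition of $\|F\|_{\cD,h}$ is $O(P_n(\Lambda)h^n/(t_1\cdots t_n))$. Since $\min t_i\geq h$, it follows that $\|F\|_{\cD,h}\lesssim P_n(\Lambda)h^a$. Rescaling \eqref{keybound} and integrating over a unit ball of slices, we obtain
\begin{equation}\label{Vbound}
\cV(\Lambda)\lesssim R^{c-a}(\log R)^bP_n(\Lambda),
\end{equation}
with $b=0$ if $a<\kappa_\Omega$. If $\kappa_\Omega=0$, we use instead the trivial bound $\cV(\Lambda)\lesssim(1+R)^c$.

For a single point, we conclude that $\cV(\mu)\lesssim|\mu|^{c-\kappa_\Omega}(\log|\mu|)^b$. In compact type, the upper bound now follows from \eqref{exact}. In noncompact type it follows from \eqref{noncompact}. There we use the last estimate when $|\mu-\re\lambda|\leq\delta N$, with $\delta$ small, and the trivial bound otherwise. The first assertion of the theorem is the case $\Omega=\fa^+\setminus\{0\}$.

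\section{Sharpness of Theorem \ref{joint}}\label{sharp}

Choose $\xi_0\in K\Omega$ with $\kappa(\xi_0)=\kappa_\Omega$. In the coordinates of Lemma \ref{NF}, consider the set
\[
|u|\leq\delta,\qquad|x|,|\eta|,|v|,|w|^2\leq\delta/R.
\]
Its volume is $\asymp R^{-k-\kappa_\Omega}$. If $\delta$ is small, \eqref{NF1} and \eqref{NF2} give $|\pi\xi-\nu_0|\leq1/R$ and $|\spec\xi-\spec\xi_0|\leq1/R$ on this set. Dilating by $R$, we get
\[
\cV(R\spec\xi_0)\gtrsim R^{d-k-\kappa_\Omega}.
\]
In compact type there is a spectral parameter $\mu$ within a bounded distance of $R\spec\xi_0$, and $\cV(\mu)$ satisfies the same lower bound. By \eqref{exact}, some $\psi\in\cE_\mu$ saturates the bound.

\section{Proof of Theorem \ref{laplace}}\label{secLaplace}

We count lattice points by slicing along rational subspaces, a device familiar from the torus; see \cite{HZ21}.

\begin{lem}\label{count}
Fix a lattice of rational vectors in $\fa$, and an $n$-dimensional subspace $E'$ spanned by rational vectors. Consider the lattice points of length $R\geq1$ within distance $2$ of a translate of $E'$. Uniformly in the translate, their number is $O(1)$ if $n=1$, $O_\varepsilon(R^\varepsilon)$ if $n=2$, and $O(R^3)$ if $n=5$.
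\end{lem}

\begin{proof}
The projections of the lattice to $E'$ and $E'^\perp$ are lattices of rational vectors. The $E'^\perp$-component of a point in question takes $O(1)$ values. Once it is fixed, the $E'$-component has a prescribed length, which is at most $R$. So we are counting the representations of an integer of size $O(R^2)$ by a fixed positive definite integral form in $n$ variables. For this the stated bounds are classical; see \cite[Chapter 11]{Iwa97}.
\end{proof}

A Laplace--Beltrami eigenspace is the sum of the $\cE_\mu$ over the set $\Lambda$ of parameters of length $R=(N^2+|\rho|^2)^{1/2}$. As $X$ and $Y$ are compact, $\cD$ is rational, so Lemma \ref{count} bounds $P_n(\Lambda)$. Taking $a=\min(\kappa,2)$ in \eqref{Vbound} gives $\cV(\Lambda)\lesssim N^{c-a+\varepsilon}$; the case $\kappa=0$ is trivial. If $\kappa>5$, take $a=5$ instead. Then $b=0$, and $\cV(\Lambda)\lesssim N^{c-5}N^3$. The upper bounds follow from \eqref{exact}.

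If $\kappa\leq2$, sharpness follows from Section \ref{sharp}. In general, there are $O(R^2)$ distinct eigenvalues with $R\leq N\leq2R$, and their total multiplicity is $\asymp R^d$ by Weyl's law. So one of these eigenspaces has dimension $\gtrsim N^{d-2}$. The corresponding measure in \eqref{polar} has mass $\gtrsim N^{d-2}$, and it is supported in a ball of radius $O(N)$ in $\fq$. Hence $\cV(\Lambda)\gtrsim N^{d-2-k}$, as required.

\section{Proof of Theorems \ref{subgroup} and \ref{allp}}\label{secgroup}

\subsection{Subgroups}
In this subsection $\lambda$ denotes a highest weight of $U$. Let $d_\lambda$ and $\chi_\lambda$ be the dimension and character of its representation. Let $m_\lambda(\tau)$ be the multiplicity in it of an irreducible representation $\tau$ of $H$, of dimension $d_\tau$.

Consider restriction to $H$ on the span of the matrix coefficients of all $\lambda$ in a finite set $\Lambda$. The associated operator $TT^*$ is convolution on $H$ with $\sum_\Lambda d_\lambda\chi_\lambda$. So, with Haar probability measures, the square of the restriction norm is
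\begin{equation}\label{branch}
\max_\tau\sum_{\lambda\in\Lambda}A_\tau(\lambda),\qquad A_\tau(\lambda)=\frac{d_\lambda m_\lambda(\tau)}{d_\tau}.
\end{equation}
The Sobolev trace inequality for functions of frequency $O(N)$ therefore gives, uniformly in $\tau$,
\begin{equation}\label{weyl}
\sum_{|\lambda|\leq CN}A_\tau(\lambda)\lesssim N^c.
\end{equation}

Suppose that the representation with highest weight $\gamma$ has a nonzero $H$-fixed vector. Then
\begin{equation}\label{mono}
A_\tau(\lambda+\gamma)\geq A_\tau(\lambda).
\end{equation}
This is the classical Cartan product argument. Realize the representation $\lambda$ on the functions $g\mapsto\langle gv,v_\lambda\rangle$, where $v_\lambda$ is a highest weight vector. The product of such functions for $\lambda$ and $\gamma$ is such a function for $\lambda+\gamma$. Multiplication by a nonzero right $H$-invariant one commutes with $H$, and it is injective by analyticity. Hence $m_{\lambda+\gamma}(\tau)\geq m_\lambda(\tau)$ and $d_{\lambda+\gamma}\geq d_\lambda$.

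Fix $n\leq s$ linearly independent weights $\gamma_1,\ldots,\gamma_n$ of this kind. Suppose that $\Lambda$ consists of weights of size $O(N)$, and that it has at most $P$ points in any translate of the span of the $\gamma_i$. By \eqref{mono} and \eqref{weyl},
\[
N^n\sum_{\lambda\in\Lambda}A_\tau(\lambda)\leq\sum_{\lambda\in\Lambda}\ \sum_{0\leq i_1,\ldots,i_n\leq N}A_\tau(\lambda+i_1\gamma_1+\cdots+i_n\gamma_n)\lesssim PN^c.
\]
For a single $\lambda$, take $n=s$ and $P=1$. This proves the stated bound. For an eigenspace, take $n=s$ if $s\leq1$ and $n=5$ if $s\geq5$, and apply Lemma \ref{count}. This removes $\varepsilon$ in those cases.

The case $H=U$ is trivial. Otherwise, Weyl's law on $U/H$ gives $\sum_{N\leq|\lambda|\leq2N}d_\lambda m_\lambda(1)\asymp N^c$. This sum has $O(N^s)$ nonzero terms, so one of them is $\gtrsim N^{c-s}$. By \eqref{branch} the bound is sharp. Comparison with Theorem \ref{joint} gives $\kappa=s$. This proves Theorem \ref{subgroup}.

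\subsection{Submanifolds and other exponents}
The Sobolev trace inequality at scale $1/N$ reads
\[
\|f\|_{L^2(S)}\lesssim N^{\frac{k-l}{2}}\sum_{i=0}^kN^{-i}\|\nabla^if\|_{L^2(Y)}.
\]
With $l=0$, the right side also bounds $\|f\|_{L^\infty(Y)}$. Derivatives along $Y$ can be expressed through Killing fields of $X$. These preserve each $\cE_\mu$ and have norm $O(N)$ on it. So the sum above obeys the same $L^2(Y)$ bound as $f$. Theorems \ref{joint}--\ref{subgroup} now give the upper bounds of Theorem \ref{allp} for $p=2$ and $p=\infty$. H\"older's inequality gives the rest.

For sharpness, choose a joint eigenspace of dimension $P\gtrsim N^{d-r}$ in (i), and an eigenspace of dimension $P\gtrsim N^{d-2}$ in (ii). Its reproducing kernel satisfies $\cK(x,x)=P$, $\|\cK(\cdot,x)\|_{L^2(X)}=P^{1/2}$ and $|\nabla\cK|\lesssim NP$. So $|\cK(\cdot,x)|\geq P/2$ within distance $\delta/N$ of $x$. For $p\geq2$, the function $\cK(\cdot,x)$ with $x\in S$ gives the required ratio $P^{1/2}N^{-l/p}$.

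For $p<2$, choose $O(N^l)$ points $x_i$ that are $\delta/N$-dense in $S$. Let $f=\sum\pm\cK(\cdot,x_i)$, with independent random signs. Khintchine's inequality gives $\mathbb E\|f\|^p_{L^p(S)}\gtrsim P^p$, while $\mathbb E\|f\|^p_{L^2(X)}\lesssim(N^lP)^{p/2}$. So some choice of signs gives the ratio $P^{1/2}N^{-l/2}$.

\section{Peeling the root system, and examples}\label{secpeel}

\begin{proof}[Proof of Proposition \ref{size}]
If $c=0$ then $\kappa=\varrho=0$. So assume $c>0$.

We first show that for every $\xi$,
\begin{equation}\label{peel}
c\leq(q+1)n_1(\xi)+n_2(\xi).
\end{equation}
We may assume that $\xi\in\fa^+$. Use an ordering of the simple roots that realizes $q$, and let $H_1,\ldots,H_r\in\fa$ be the dual basis. For $v\in R_\xi$, with components $v_\alpha$ in the root spaces of $\fp$, put
\begin{equation}\label{IIroot}
B_i(v)=-\langle\II(v,v),H_i\rangle=\sum_{\alpha(\xi)>0}\frac{\alpha(H_i)}{\alpha(\xi)}|v_\alpha|^2.
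\end{equation}
These forms are positive semidefinite. Let $R_i\subset R_\xi$ be the common null space of $B_1,\ldots,B_i$. Then $R_0=R_\xi$, $R_r=0$, and $\dim R_{i-1}/R_i\leq q_i$.

The forms $B_i$ with $R_i\neq R_{i-1}$ are linearly independent, since each is nonzero on a subspace where all the earlier ones vanish. On $R_\xi$, however, $\II$ takes values in $\fp^\xi\ominus\fq^\xi$. So there are at most $n_1(\xi)$ such indices, and $\dim R_\xi\leq qn_1(\xi)$. This is \eqref{peel}.

Since $q\geq1$, \eqref{peel} gives $c\leq(q+1)\kappa$. If $\kappa(\xi)<1$, it gives $c\leq1$. If $\kappa(\xi)<2$, then either $n_1=0$ and $n_2\leq3$, or $n_1=1$ and $n_2\leq1$. In both cases $c\leq q+2$.

Next, the image of $\{\xi\in V:1\leq|\xi|\leq2\}$ under $\spec$ is a bounded semialgebraic set of dimension $\varrho$. So it is covered by $O(h^{-\varrho})$ balls of radius $h$. Applying Proposition \ref{key} to each ball, with $a=\kappa$ and $\Sigma=V$, gives $1\lesssim h^{\kappa-\varrho}(\log(2/h))^b$. Hence $\kappa\leq\varrho$.

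Finally, let $\mathcal I:\fp\to\R^r$ be given by homogeneous generators of the $K$-invariant polynomials. Its generic rank on $V$ is $\varrho$. By homogeneity, its generic rank on $\xi_0+V$ equals that on $t\xi_0+V$ for all $t>0$, and so is at least $\varrho$. On $\xi_0+V$ near $\xi_0$, \eqref{NF2} shows that $\mathcal I$ depends only on $(v,w)$. Therefore $\varrho\leq n_1(\xi_0)+n_2(\xi_0)\leq2\kappa(\xi_0)$.
\end{proof}

\subsection{The pair $\mathrm{GL}_{n-1}(\R)\subset\mathrm{SL}_n(\R)$}
Here $\fp$ consists of the traceless symmetric matrices $\xi=\left(\begin{smallmatrix}A&y\\y^t&a\end{smallmatrix}\right)$, and a slice is obtained by fixing $A$. So $c=n-1$. On $V$ the spectrum depends only on $|y|$. Thus $\varrho=1$, and $\kappa=1$ for $n\geq3$.

Now let $\xi$ be regular. By \eqref{NF2}, $n_1(\xi)$ is the rank of the differential of $\spec$ on the slice through $\xi$. Also $n_2(\xi)$ is the rank of its Hessian, taken on the kernel with values in the cokernel. Let $a_i$ be the distinct eigenvalues of $A$, and let $y_i$ be the components of $y$ in the eigenspaces. The characteristic polynomial
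\[
\det(z-A)\Big(z-a-\sum_i\frac{|y_i|^2}{z-a_i}\Big)
\]
is an injective affine function of the numbers $|y_i|^2$. So an eigenspace contributes $1$ to $\kappa(\xi)$ if $y_i\neq0$, and half its dimension if $y_i=0$. By interlacing, each eigenspace has dimension at most $2$. Hence $\kappa(\xi)\geq(n-1)/2$, with equality when $y=0$. This gives the two exponents stated in the Introduction.

\subsection{The group $\mathrm{SU}(3)$}
The quotients of $\mathrm{SU}(3)$ by a maximal torus, by $\mathrm{SU}(2)$ and by $\mathrm{SO}(3)$ have rank $2$. The quotient by $\mathrm S(\mathrm U(2)\times\mathrm U(1))$ has rank $1$. So Theorem \ref{subgroup} accounts for the subgroups in Table \ref{su3}.

For the other entries, identify $\fp$ with the traceless Hermitian matrices. For the symmetric matrices, $V$ consists of the imaginary Hermitian matrices, whose spectra are $(t,0,-t)$. So $\varrho=1$ and $\kappa=1$.

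For the conjugacy class, $\fq$ consists of the matrices supported in the positions $(1,3)$, $(2,3)$ and their transposes. If $\fq^\xi=0$, then $n_1(\xi)\geq2$. Otherwise, since the isotropy group is transitive on the lines of $\fq$, we may assume that $\xi$ commutes with $A=E_{23}+E_{32}$. Then $\xi=aA+a'\operatorname{diag}(-2,1,1)$, and for $\xi\neq0$ there are three cases.
\begin{itemize}
\item If $a=0$, then $n_1(\xi)=4-2=2$.
\item If $a=\pm3a'$, then $n_1(\xi)=4-1=3$.
\item Otherwise $n_1(\xi)=1$, and $V_\xi$ consists of the matrices $v=t(E_{22}-E_{33})+zE_{12}+\bar zE_{21}$. As in \eqref{IIroot}, $\langle\II(v,v),A\rangle$ is a nonzero multiple of $t^2/a-a|z|^2/(9a'^2-a^2)$. So $n_2(\xi)=3$.
\end{itemize}
Together with \eqref{kr}, this shows that $\kappa=2$.

\end{document}
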